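# Exact crossover and the number of specific-heat peaks in square Ising models with diamond-type bond-decorations

Claude

*Autonomous unpublished manuscript*

## 1 introduction

Exactly solvable models show how the geometry of a magnet shapes its thermodynamics. An inhomogeneous magnet can order inside its dense parts at one temperature and as a whole at another. The number and positions of its specific-heat peaks record this competition. They are hard to read off even from an exact free energy, and they are usually found from plots and fits for a few members of a family of lattices. In this work we determine them for every member of one such family.

Hierarchical lattices are the standard solvable examples of strong inhomogeneity [1,2]. For the Ising model on the diamond-hierarchical lattice, the specific-heat exponent is negative and the critical amplitudes are periodic in the logarithm of the distance to the critical point. These facts come from linearizing the renormalization map at its repelling fixed point, a method developed by Derrida, Eckmann, Erzan, Itzykson and Luck [3]. The singularities at complex temperature were studied by Bleher and Lyubich [4].

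Decorated lattices [5] lie between regular and hierarchical ones. For cell-decorated triangular lattices, Plechko and Sobolev [6] found a round peak above the logarithmic singularity. Two peaks also occur for chain decorations [7]. Au-Yang and Perk [8] analysed a similar crossover in layered Ising models.

Huang, Luo and Liaw [9] solved the square Ising model in which every bond is decorated $n$ times by diamonds. They fitted the critical temperature $T_c$, the peak temperature $T_m$ of an isolated decorated bond, and the amplitude $A_n$ of the logarithmic singularity by

$$
T_c\approx1.6410+0.6281e^{-0.5857n},\quad T_m\approx1.6410-0.8063e^{-0.7144n},\quad A_n\approx0.2473e^{-0.3018n},\tag{1}
$$

with temperatures in units of $J/k_B$. They observed no second peak in the total specific heat. They also computed the critical specific heat at $n=\infty$, described it as a cusp, and concluded that this limit does not continue the finite levels smoothly. A study of the Fisher zeros [10] supported that conclusion. We know of no later work that replaces the fits or proves the observed shape.

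We answer three questions.

(i) *What are the exact laws behind Eq. (1)?* The three decay rates are $\ln\lambda$, $\ln\lambda$ and $\ln(4/\lambda^2)$, where $\lambda=1.678574$ is the slope of the renormalization map at its repellor. All three differ from the fitted rates.

(ii) *Can a second peak appear at some level?* It cannot. At every level, including $n=\infty$, the specific heat is strictly monotone on each side of the critical point. The diamond with two branches is the only one with this property: any other number of branches gives a second peak at all large levels.

(iii) *How does the logarithm turn into a cusp?* One scaling function describes all levels exactly. It contains the logarithm at one point and the cusp in its tails.

The decimation and the linearization are the tools of Refs. [3,5,9]. The new ingredient is a set of differential inequalities that the renormalization map preserves.

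In Section 2 we derive the recursions, a positivity property of Onsager's solution, and the scaling identity. Section 3 treats the critical point and its amplitude, and Section 4 the peaks. Section 5 treats the infinite level, the crossover and the other diamonds. Section 6 is a summary.

## 2 free energy

A diamond consists of two parallel paths of two bonds each. An $n$-bond is obtained from one bond by replacing every bond with a diamond $n$ times. The $n$-lattice is the square lattice with each bond replaced by an $n$-bond. We put $\eta=J/k_BT>0$, which is $1/T$ in our units.

Let $\phi_n(\eta)$ be the logarithm of the partition function per bond of the $n$-lattice in the thermodynamic limit, with each spin sum normalized by $1/2$. Let $\psi_n$ be the same quantity for one isolated $n$-bond. The total and local specific heats of Ref. [9] are

$$c_n=\eta^2\phi_n'',\qquad c_n^b=\eta^2\psi_n''.$$

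Averaging over the two inner spins of a diamond with end spins $\sigma,\sigma'$ gives $\exp[g(\eta)(1+\sigma\sigma')]$, where $g(\eta)=\ln\cosh2\eta$. Hence

$$\phi_n(\eta)=\tfrac14\left[g(\eta)+\phi_{n-1}(g(\eta))\right].\tag{2}$$

Throughout we write

$$y=g(\eta),\qquad\tau=\tanh2\eta,\qquad w_n=1+\phi_n',$$

so that $g'=2\tau$ and $1-\tau^2=e^{-2y}$. Differentiating Eq. (2) gives

$$\phi_n'(\eta)=\tfrac12\tau\,w_{n-1}(y),\tag{3}$$

$$\phi_n''(\eta)=(1-\tau^2)\,w_{n-1}(y)+\tau^2\phi_{n-1}''(y),\tag{4}$$

$$\phi_n'''(\eta)=2\tau^3\phi_{n-1}'''(y)+2\tau(1-\tau^2)\left[3\phi_{n-1}''(y)-2w_{n-1}(y)\right].\tag{5}$$

The functions $\psi_n$ obey the same recursions, starting from $\psi_0=\ln\cosh\eta$. For both families $1\le w_n\le2$ and $w_n(0)=1$. The second derivative is positive, equals $1$ at $\eta=0$, and decays exponentially as $\eta\to\infty$.

### The square lattice

Our inductions start from $\phi_0$, which is analytic except at $\eta_0=\frac12\ln(1+\sqrt2)=0.440687$. Its series coefficients are known as alternating sums [11]. We need their signs, which we now derive.

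With $\ell=\sinh^22\eta$ and $K$ the complete elliptic integral of the first kind, Onsager's formula [12] is

$$\phi_0'=\frac{\coth2\eta}{2}\left[1+\frac2\pi\,\frac{\ell-1}{\ell+1}\,K\!\left(\frac{2\sqrt\ell}{1+\ell}\right)\right].$$

Let $\eta<\eta_0$, so that $\ell<1$. Landen's transformation replaces the elliptic integral by $(1+\ell)K(\ell)$. Put $t=\cos\theta_1\cos\theta_2$, and let $\langle\cdot\rangle$ be the uniform average over both angles. The power series of $K$ shows that $(2/\pi)K(\ell)=\langle(1-\ell t)^{-1}\rangle$. With $z=\tanh^2\eta$ we obtain

$$\phi_0'=\frac{\tanh\eta}{1-z}\left\langle\frac{(1-t)(1-z^2)}{1-2(1+2t)z+z^2}\right\rangle=\frac{\tanh\eta}{1-z}\sum_{m\ge0}b_mz^m.$$

Here $b_0=1$ and $b_m=2\langle(1-t)\mathsf T_m(1+2t)\rangle$ for $m\ge1$, where $\mathsf T_m$ is the Chebyshev polynomial of the first kind. The series converges for $z<3-2\sqrt2=\tanh^2\eta_0$.

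The variable $t$ is symmetric, with $\langle|t|\rangle=4/\pi^2$, $\langle t^2\rangle=1/4$ and $\langle t^4\rangle=9/64$. Thus $b_1=1$, $b_2=2$ and $b_3=8$. We have $\mathsf T_m(1+2t)\ge1+2m^2t$ for $t\ge0$, and $\mathsf T_m(1+2t)\ge-1$ for $-1\le t<0$. Therefore

$$b_m\ge2m^2\left(\frac4{\pi^2}-\frac14\right)-\frac8{\pi^2}>0\qquad(m\ge2).$$

The partial sums $u_m=b_0+\dots+b_m$ are thus increasing, and $\phi_0'=\tanh\eta\sum_m u_mz^m$. It follows that

$$\phi_0''=1+\sum_{m\ge1}\left[(2m+1)u_m-(2m-1)u_{m-1}\right]z^m$$

has positive coefficients. Hence

$$\phi_0'''>0\qquad(0<\eta<\eta_0).\tag{6}$$

Now write $\phi_0=\ln\cosh\eta+\frac12F(z)$. Then $F'(z)=(1-z)^{-1}\sum_{m\ge1}u_mz^m$, so $F=z^2+2z^3+\frac92z^4+\cdots$ has positive coefficients. For $\eta>\eta_0$, Kramers–Wannier duality [13] gives $\phi_0=\eta-\frac12\ln2+\frac12F(e^{-4\eta})$. Thus

$$\phi_0''=\sum_{m\ge2}\gamma_me^{-4m\eta}\quad(\eta>\eta_0),\qquad\gamma_m>0,\quad(\gamma_2,\gamma_3,\gamma_4)=(32,144,576).\tag{7}$$

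### The scaling identity

The map $g$ is an increasing convex bijection of $(0,\infty)$. Its only fixed point is $\eta_*=\ln h$, where $h$ is the real root of $h^3=h^2+h+1$. We put $T_*=1/\eta_*$ and $\lambda=g'(\eta_*)=2\tau_*$. To six decimals,

$$\eta_*=0.609378,\quad\tau_*=0.839287,\quad a:=\frac{\lambda^2}4=0.704402,\quad r:=\frac{\lambda^3}4=1.182391.$$

By Koenigs' linearization theorem [14], there is a function $P(s)=\sum_j p_js^j$, analytic near $0$, with

$$P(\lambda s)=g(P(s)),\qquad P(0)=\eta_*,\qquad P'(0)=1.$$

The functional equation extends $P$ to an analytic bijection from $\mathbb R$ onto $(0,\infty)$ with $P'>0$. Since $\lambda^2<4<\lambda^3$, the series

$$\Theta(s)=\sum_{j\ge0}\frac{\lambda^j}{4-\lambda^j}\,p_js^j$$

is well defined and converges near $0$. It satisfies $4\Theta(s)=P(\lambda s)+\Theta(\lambda s)$, which extends it analytically to $\mathbb R$. Subtracting this relation from Eq. (2) gives

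$$\phi_n(P(s))-\Theta(s)=\tfrac14\left[\phi_{n-1}(P(\lambda s))-\Theta(\lambda s)\right].$$

We iterate this $n$ times.

**Result 1.** *For every $n\ge0$ and every real $s$,*

$$\phi_n(P(s))=\Theta(s)+4^{-n}\Psi(\lambda^ns),\qquad\Psi:=\phi_0\circ P-\Theta.\tag{8}$$

*The same identity holds for $\psi_n$, with the analytic function $\Psi_b:=\ln\cosh P-\Theta$ in place of $\Psi$.*

## 3 critical point

Define $x_c<0$ by $P(x_c)=\eta_0$. By Eq. (8), the only singularity of $\phi_n$ is at

$$\eta_n=P(\lambda^{-n}x_c).$$

These points increase to $\eta_*$, and $g(\eta_n)=\eta_{n-1}$.

Put $\eta=P(s)$ and $x=\lambda^ns$. Differentiating Eq. (8) twice gives

$$c_n=c_{\rm reg}(s)+\left(\frac{P(s)}{P'(s)}\right)^2a^n\left[\Psi''(x)-\lambda^{-n}\frac{P''(s)}{P'(s)}\Psi'(x)\right].\tag{9}$$

The function $c_{\rm reg}=(P/P')^2(\Theta''-\Theta'P''/P')$ is analytic and does not depend on $n$. The equation for $P$ gives $2p_2=(4-\lambda^2)/(\lambda^2-\lambda)$, so

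$$c_*:=c_{\rm reg}(0)=\frac{4\eta_*^2}{4-\lambda}=0.639852.$$

This is the critical value found in Ref. [9].

Near $\eta_0$, Onsager's solution has bounded $\phi_0'$ and $\phi_0''=-(4/\pi)\ln|\eta-\eta_0|+O(1)$. Hence $\Psi''(x)=-(4/\pi)P'(x_c)^2\ln|x-x_c|+O(1)$ on bounded sets. Since $\lambda^{-n}=a^nr^{-n}$, Eq. (9) gives

$$c_n=c_*-A_n\ln|x-x_c|+O(a^n)\tag{10}$$

uniformly for bounded $x\ne x_c$, where

$$A_n=\frac4\pi\left(\frac{\eta_nP'(x_c)}{P'(\lambda^{-n}x_c)}\right)^2a^n.$$

**Result 2.** *For large $n$, both $T_c=1/\eta_n$ and $a^{-n}A_n$ are convergent power series in $\lambda^{-n}$. In particular,*

$$T_c=T_*+|x_c|T_*^2\lambda^{-n}+O(\lambda^{-2n}),\qquad A_n=\frac4\pi\eta_*^2P'(x_c)^2a^n\left[1+O(\lambda^{-n})\right].$$

The true decay rates are therefore $\ln\lambda=0.5179$ and $\ln(1/a)=0.3504$, in place of $0.5857$ and $0.3018$. Table 1 of Ref. [9] agrees with this. Its values of $T_c-T_*$ at levels $10$ and $11$ have the ratio $1.679$. Its amplitudes at levels $19$ and $20$ have the ratio $1.41964$, which is $1/a$ to all digits shown.

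## 4 specific heat

We now determine the shapes of $c_n$ and $c_n^b$ at every level and every temperature. The useful combination is

$$Q_n=\phi_n'''+4\tau\phi_n'',$$

because $w_{n-1}$ cancels when it is formed from Eqs. (4) and (5). We find

$$Q_n(\eta)=2\tau^3\left[Q_{n-1}(y)-\rho(y)\phi_{n-1}''(y)\right],\qquad\rho(y):=4\tanh2y-2-\frac3{e^{2y}-1},\tag{11}$$

$$c_n'=\eta^2\left[Q_n+\delta\,\phi_n''\right],\qquad\delta(\eta):=\frac2\eta-4\tau.\tag{12}$$

The function $\rho$ is increasing and concave, and $\delta$ is decreasing. Direct substitution gives

$$\rho(\eta_0)>-1.3,\qquad0<\rho(\eta_*)<0.1,\qquad\rho'(\eta_*)>5.9,\qquad-0.08<\delta(\eta_*)<0.\tag{13}$$

### The total specific heat

We treat three ranges of $\eta$.

*(a) The range $0<\eta<\eta_n$.* We show by induction that $\phi_n'''>0$ here. Eq. (6) is the case $n=0$. Assume the claim for all levels $k\le n$. Then $\phi_k''\ge1$ and $\eta\le\phi_k'\le\eta\phi_k''$ on $(0,\eta_k)$. In particular,

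$$3\phi_n''-2w_n\ge(3-2\eta)\phi_n''-2.\tag{14}$$

The right side is positive for $\eta<1/2$. If $1/2\le\eta<\eta_n$, then $n\ge1$ and $0.4<y<0.61$. In that case Eq. (4) gives

$$\phi_n''\ge(1-\tau^2)(1+y)+\tau^2=1+ye^{-2y}>1.17.$$

Since $3-2\eta>1.78$, the right side of Eq. (14) is again positive. Eq. (5) now gives $\phi_{n+1}'''>0$ on $(0,\eta_{n+1})$, which closes the induction. Hence $c_n'>0$ in this range.

*(b) The range $\eta\ge\eta_*$.* Eq. (7) gives $Q_0=-\sum_m(4m-4\tau)\gamma_me^{-4m\eta}<0$. Here $y\ge\eta_*$, so $\rho(y)>0$, and Eq. (11) gives $Q_n<0$ for all $n$. Since $\delta<0$, we have $c_n'<0$.

*(c) The range $\eta_n<\eta<\eta_*$.* Here $\rho$ and $\delta$ can both have the unfavourable sign, so we need a quantitative bound. With $d=\eta_*-\eta$, we claim that

$$-Q_n\ge d\,(14\phi_n''+40).\tag{15}$$

For $n=0$ we have $d<0.169$, so $4\tau+14d<6$. We keep three terms of Eq. (7) and use $e^{-4\eta_*}=0.087378$ and $e^v\ge ev$:

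$$-Q_0-14d\phi_0''\ge\sum_{m=2}^4(4m-6)\gamma_me^{-4m\eta}\ge0.48e^{8d}+0.57e^{12d}+0.33e^{16d}\ge43d.$$

Now let $n\ge1$ and assume Eq. (15) at level $n-1$. Then $\eta_{n-1}<y<\eta_*$, and we use three facts.

- Since $y>\eta_0$, we have $\tau^2>2-\sqrt2>7/12$. This also forces $\eta>1/2$.
- Convexity of $g$ gives $\eta_*-y\ge2\tau d$.
- The function $\rho(y)+8(\eta_*-y)$ is concave, and by Eq. (13) it is positive at $\eta_0$ and at $\eta_*$. So $\rho(y)\ge-8(\eta_*-y)$.

Eq. (11) then gives

$$-Q_n(\eta)\ge2\tau^3(\eta_*-y)\left[6\phi_{n-1}''(y)+40\right]\ge d\left[24\tau^4\phi_{n-1}''(y)+160\tau^4\right].$$

On the other hand, Eq. (4) and $w_{n-1}\le2$ give

$$14\phi_n''(\eta)+40\le14\tau^2\phi_{n-1}''(y)+28(1-\tau^2)+40.$$

For $\tau^2>7/12$ we have $24\tau^4>14\tau^2$ and $160\tau^4>54>28(1-\tau^2)+40$. This proves Eq. (15).

For $n\ge1$ we have $-\delta'=2/\eta^2+8(1-\tau^2)<14$ throughout the range. Thus $\delta<14d$, and Eqs. (12) and (15) give $c_n'<0$. For $n=0$, every term of $c_0=\sum_m\gamma_m\eta^2e^{-4m\eta}$ is decreasing.

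The three ranges together prove the following.

**Result 3.** *For every $n\ge0$, $c_n$ is strictly increasing on $(0,\eta_n)$ and strictly decreasing on $(\eta_n,\infty)$. The logarithmic singularity is its only peak.*

### The local specific heat

Let $Q_n^b=\psi_n'''+4\tau\psi_n''$. Eqs. (11) and (12) hold for these functions as well.

First take $0<\eta\le\eta_*$. Then $0.7<\psi_n''\le2$. This holds for $\psi_0''=\operatorname{sech}^2\eta$, and it is preserved because Eq. (4) is a weighted average. We claim that

$$Q_n^b\ge\tfrac52\tau^3.\tag{16}$$

For $n=0$ we use $\tanh\eta<0.65\tau$ and $\tau^2<0.71$ to get

$$Q_0^b=(4\tau-2\tanh\eta)\operatorname{sech}^2\eta>1.89\tau>\tfrac52\tau^3.$$

By Eq. (11), the induction step follows if

$$\tfrac52\tanh^32y-q\rho(y)\ge\tfrac54\qquad(0<y\le\eta_*,\ \ 0.7\le q\le2).$$

For fixed $q$, the $y$-derivative of the left side is at most $15/4-0.7\times5.9<0$. At $y=\eta_*$ the left side exceeds $1.47-0.2>5/4$. So Eq. (16) holds.

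For $\eta\le1/2$ we have $\delta>0$. For $1/2\le\eta\le\eta_*$ we have $Q_n^b>1$ and $\delta\psi_n''>-0.16$. Hence $(c_n^b)'>0$ on $(0,\eta_*]$.

Next take $\eta\ge\eta_*$. Put $X=\cosh^22\eta=e^{2y}>10/3$ and $H_n=X\psi_n''$, so that $H_n'=XQ_n^b$. Eq. (11) becomes

$$H_n'(\eta)=\Gamma\left[H_{n-1}'(y)-\rho(y)H_{n-1}(y)\right],\qquad\Gamma=\frac{8[X(X-1)]^{3/2}}{(X^2+1)^2}.\tag{17}$$

The factor $\Gamma$ is decreasing, since $d\Gamma/dX$ has the sign of $-2X^3+5X^2+6X-3$, which is negative for $X\ge10/3$.

We claim that for $n\ge1$, $H_n''<0$ wherever $H_n'\ge0$. For $n=1$,

$$H_1=\frac{X(6X-2)}{(X+1)^2},\qquad H_1'=\frac{8\sqrt{X(X-1)}\,(7X-1)}{(X+1)^3}.$$

So $H_1''$ has the sign of $-14X^3+53X^2-28X+1$, which is negative for $X\ge10/3$.

For $n\ge2$, suppose that $H_n'(\eta)\ge0$. The bracket in Eq. (17) is then nonnegative. Thus $H_{n-1}'(y)>0$, and $H_{n-1}''(y)<0$ by induction. The $y$-derivative of the bracket is $H_{n-1}''-\rho H_{n-1}'-\rho'H_{n-1}<0$. Since $\Gamma$ is positive and decreasing, $H_n''(\eta)<0$, as claimed.

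By Eq. (12), $(\ln c_n^b)'=\delta+H_n'/H_n$. At any stationary point of $c_n^b$ we therefore have $H_n'=-\delta H_n>0$, and so

$$(\ln c_n^b)''=\delta'+H_n''/H_n-(H_n'/H_n)^2<0.$$

Every stationary point is thus a strict maximum, so there is at most one. There is exactly one, since $c_n^b\to0$ as $\eta\to\infty$. The same holds for $n=0$, where $\ln c_0^b$ is strictly concave.

It remains to locate the maximum. Write it as $P(\lambda^{-n}x_n)$ with $x_n>0$. As $\eta\to\infty$ we have $H_1\to6$, $H_1'\to0$ and $\rho\to2$. So $H_2'<0$ on some interval $[Y,\infty)$ with $Y>\eta_*$. By Eq. (17), $H_n'(\eta)<0$ whenever $g^{n-2}(\eta)\ge Y$, where $g^k$ denotes the $k$th iterate. Hence $P(\lambda^{-2}x_n)<Y$ for $n\ge2$, and the $x_n$ are bounded.

Differentiating the identity for $\psi_n$ in Result 1 three times gives

$$r^{-n}(c_n^b)'\big(P(\lambda^{-n}x)\big)\longrightarrow\eta_*^2\,\Psi_b'''(x).\tag{18}$$

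At $\eta_*$, Eq. (11) gives $Q_n^b\ge r(Q_{n-1}^b-0.2)$, and we have $Q_0^b>1.58$. Since $1.1r>1.3$, induction yields $Q_n^b(\eta_*)\ge1.3+0.28r^n$. Thus $\Psi_b'''(0)>0$.

By Eq. (18), $\Psi_b'''$ is nonnegative to the left of any limit point of $(x_n)$ and nonpositive to its right. Two different limit points would make this nonzero analytic function vanish on an interval. So $x_n$ has a limit $x_m$, and $x_m>0$ because $\Psi_b'''(0)>0$.

**Result 4.** *For every $n\ge0$, $c_n^b$ has exactly one peak, and its temperature satisfies $T_m<T_*<T_c$. As $n\to\infty$,*

$$T_m=T_*-x_mT_*^2\lambda^{-n}\,[1+o(1)],$$

*where $x_m>0$ is the unique maximizer of $\Psi_b''$.*

So $T_m$ and $T_c$ approach $T_*$ at the same rate, contrary to Eq. (1).

## 5 infinite decoration-level

We first control the limit $n\to\infty$. We then prove that the limiting singularity is a cusp-shaped maximum and describe how it is reached.

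Eq. (2) has the fixed point $\phi_\infty=\sum_{k\ge1}4^{-k}g^k$, which belongs to the diamond-hierarchical lattice. With $W=\phi_0-\phi_\infty$, we have

$$\phi_n-\phi_\infty=4^{-n}\,W\circ g^n.$$

In a small complex disc about $0$, $|g(\eta)|\le3|\eta|^2$, and $W$ is holomorphic with $W(0)=0$. In a half-plane where $\operatorname{Re}\eta$ is large, $g=2\eta-\ln2+\ln(1+e^{-4\eta})$ satisfies $\operatorname{Re}g\ge\frac32\operatorname{Re}\eta$. Summing the series there gives

$$\phi_\infty=\eta-\tfrac23\ln2+\tfrac12\sum_{k\ge0}4^{-k}\ln\left(1+e^{-4g^k(\eta)}\right).$$

So in this half-plane $W$ is holomorphic and equals $\frac16\ln2+O(e^{-4\operatorname{Re}\eta})$.

Every positive $\eta\ne\eta_*$ has a complex neighbourhood that some iterate of $g$ maps into the disc or the half-plane. Thus $\phi_\infty$ is analytic away from $\eta_*$. By Cauchy's estimates, every derivative of $W\circ g^n$ tends to zero faster than any exponential in $n$, locally uniformly for $\eta\ne\eta_*$.

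### The cusp

Put $\Psi_\infty=\phi_\infty\circ P-\Theta$. Then $\Psi_\infty(\lambda x)=4\Psi_\infty(x)$, so Eqs. (8) and (9) hold for $\phi_\infty$, with $\Psi_\infty$ in place of $\Psi$ and any $n$. As in Ref. [3], this homogeneity gives

$$\Psi_\infty''(x)=-|x|^{-\alpha}B_\pm(\ln|x|)\quad(\pm x>0),\qquad\alpha=2-\frac{\ln4}{\ln\lambda}=-0.6765,$$

where $B_\pm$ are analytic with period $\ln\lambda$. In particular, $\phi_\infty$ is twice continuously differentiable and $\Psi_\infty''(0)=0$. Homogeneity does not fix the signs of $B_\pm$, and a maximum requires both to be positive. We obtain the signs from Section 4.

On $(0,\eta_*)$, step (a) gives $\phi_\infty'''\ge0$ in the limit. The argument around Eq. (14) then gives $3\phi_\infty''-2w_\infty>0$. On $(\eta_*,\infty)$, step (b) gives $Q_\infty\le0$. Eqs. (5) and (11) now yield

$$
\begin{aligned}
\phi_\infty'''(\eta)&>2\tau^3\phi_\infty'''(y)\ge0&&(\eta<\eta_*),\\
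-Q_\infty(\eta)&>-2\tau^3Q_\infty(y)\ge0&&(\eta>\eta_*).
\end{aligned}\tag{19}
$$

Fix $x\ne0$ and iterate Eq. (19) along the points $P(\lambda^{-k}x)$. The factors $2\tau^3/r$ tend to $1$ geometrically, so their product has a positive limit. Along these points, $r^{-k}\phi_\infty'''$ therefore stays above a positive constant if $x<0$, and $-r^{-k}Q_\infty$ does so if $x>0$. As in Eq. (18), these two sequences tend to $\Psi_\infty'''(x)$ and $-\Psi_\infty'''(x)$ respectively. Hence $\Psi_\infty''$ increases strictly up to $x=0$ and decreases strictly afterwards.

**Result 5.** *The specific heat $c_\infty$ is strictly increasing on $(0,\eta_*)$ and strictly decreasing on $(\eta_*,\infty)$. Near $s=0$,*

$$c_\infty(P(s))=c_*-\eta_*^2|s|^{-\alpha}B_\pm(\ln|s|)+O(s),$$

*and both periodic amplitudes are strictly positive everywhere.*

### The crossover

Let $U=\Psi-\Psi_\infty=W\circ P$. Then $U(\lambda^kx)=W(g^k(P(x)))$. We apply the estimates on $W\circ g^k$ with $1\le|x|\le\lambda$. They show that $U'$ and $U''$ decay faster than every power as $|x|\to\infty$. On bounded sets $U'$ is bounded, and so is $U''$ apart from its logarithm at $x_c$.

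The difference $c_n-c_\infty$ is the second term of Eq. (9) with $U$ in place of $\Psi$. This gives the bound in the second part below. The first part follows from Eq. (9) and the decay of $U''$. For the third part, Result 3 shows that the set is an interval, and Eq. (10) locates its endpoints.

**Result 6.** *Let $\eta=P(\lambda^{-n}x)$.*

1. *For fixed $x\ne x_c$,*
$$a^{-n}(c_n-c_*)=\eta_*^2\,\Psi''(x)+O(r^{-n}).$$
*The function $\Psi''$ diverges logarithmically at $x_c$. As $x\to\pm\infty$, it equals $-|x|^{-\alpha}B_\pm(\ln|x|)$ up to an error smaller than every power of $1/|x|$.*

2. *On every compact interval of positive $\eta$ there is a constant $C$, independent of $n$, such that*
$$|c_n-c_\infty|\le Ca^n\left(1+\max\{0,-\ln|x-x_c|\}\right).$$

3. *For fixed $\varepsilon>0$ and large $n$, the set of $\eta$ where $c_n>c_*+\varepsilon$ is an interval around $\eta_n$. Its length lies between two positive constant multiples of $\lambda^{-n}e^{-\varepsilon/A_n}$.*

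The logarithmic spike thus narrows doubly exponentially in $n$. This also accounts for the apparent discontinuity in Ref. [9]. At fixed temperature the variable $x$ either equals $0$ or tends to $\pm\infty$, so that limit never sees the point $x_c$.

### Other diamonds

Finally, let the diamond have $p$ parallel paths of two bonds. Then $g=(p/2)\ln\cosh2\eta$ and $\phi_n=(g+\phi_{n-1}\circ g)/2p$. Eq. (3) is unchanged, and Eq. (4) becomes

$$\phi_n''(\eta)=(1-\tau^2)w_{n-1}(y)+\tfrac p2\tau^2\phi_{n-1}''(y).\tag{20}$$

For $p=1$, all orbits of $g$ tend to $0$, so $\eta_n\to\infty$. The fixed point of the recursion is $\phi_\infty=\ln\cosh\eta$. The disc estimate gives $c_n\to\eta^2\operatorname{sech}^2\eta$ locally uniformly. This limit has a strict maximum, so $c_n$ has a second peak above $T_c$ for large $n$.

Now let $p\ge3$. Let $\eta_*$ denote the positive fixed point of the new map, which decreases with $p$. For $p=3$, substitution shows that $\tau_*=(\sqrt5-1)/2$ and $\eta_*=\frac34\ln\frac{1+\sqrt5}2=0.360909$. Thus $\eta_*<\eta_0$ for all $p\ge3$, and $\eta_n$ decreases to $\eta_*$. The half-plane estimate gives $c_n\to c_\infty$ for $\eta>\eta_*$.

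Strict concavity of $g'$ gives $g(\eta)>\eta g'(\eta)/2$, so $p\tau_*<2$. Hence $p\tau_*^2/2<\tau_*<1$, and Eqs. (3) and (20) are contractions near $\eta_*$. So $\phi_\infty''$ stays bounded as $\eta\downarrow\eta_*$, and its upper and lower limits solve the same linear equation. The same holds for $w_\infty$. This gives

$$c_\infty(\eta_*+)=\frac{\eta_*^2(1-\tau_*^2)}{(1-\tau_*/2)(1-p\tau_*^2/2)}.\tag{21}$$

For $p=3$ this is less than $0.273$. For $p\ge4$ we have $g(0.27)>0.27$, so $\eta_*<0.27$ and $\tau_*<1/2$. Then Eq. (21) is less than $\eta_*^2(1+\tau_*)/(1-\tau_*/2)<0.15$.

We compare this with the value at $\eta=1/2$, where $\tanh2y>0.862$. Since $w_\infty$ is increasing and $g(y)>y$, Eq. (3) gives $w_\infty(y)\ge1+0.431w_\infty(y)$. Hence

$$w_\infty(g(y))\ge w_\infty(y)>1.757.$$

The first term of Eq. (20) gives $c_\infty(1/2)>\frac14(0.4199)(1.757)>0.18$. For $p=3$ we also keep the second term. There $\operatorname{sech}^22y>0.2568$, so $\phi_\infty''(y)>0.2568\times1.757$ and

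$$c_\infty(1/2)>\tfrac14(1.757)(0.4199+0.87\times0.2568)>0.28.$$

Thus $c_\infty(1/2)>c_\infty(\eta_*+)$ for every $p\ge3$. Choose $\eta'\in(\eta_*,1/2)$ with $c_\infty(\eta')<c_\infty(1/2)$. For large $n$ we have $\eta_n<\eta'$ and $c_n(\eta')<c_n(1/2)$. Since $c_n\to0$ as $\eta\to\infty$, it has a smooth local maximum in $(\eta',\infty)$.

**Result 7.** *The specific heat has a single peak at every level if and only if $p=2$. For all large $n$ it has an additional peak, above $T_c$ if $p=1$ and below $T_c$ if $p\ge3$.*

## 6 summary and discussion

We have replaced the three fits of Ref. [9] by exact asymptotic laws. Both $T_c$ and $T_m$ approach $T_*$ as $\lambda^{-n}$, from opposite sides, and the logarithmic amplitude decays as $(\lambda^2/4)^n$. The total and the local specific heat each have exactly one peak at every level. The infinite level has a cusp-shaped maximum with positive amplitudes on both sides.

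The finite and infinite levels are joined by the single function $\Psi$. Onsager's logarithm is its behaviour near $x_c$, and the hierarchical cusp is its behaviour at large $|x|$. The derivation of Eq. (8) uses no property of the square lattice. Another backbone changes $\Psi$ only through $\phi_0$, and leaves $P$, $\Theta$ and $\lambda$ as they are.

The number of peaks is more delicate. Ref. [9] explained the absence of the round peak of Ref. [6] by comparing two counts: the $6\cdot2^n$ bonds that must be cut to isolate an $n$-bond, and the $4^n$ bonds inside it. With $p$ branches these counts are $6p^n$ and $(2p)^n$. Their ratio does not depend on $p$, while by Result 7 the number of peaks does. So this ratio cannot decide the question. For $p=2$ our proof uses the small margins $\rho(\eta_*)>0$ and $\delta(\eta_*)<0$ of Eq. (13). For $p\ne2$ we have shown that there are at least two peaks at large levels, and we have not determined whether there are exactly two.
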